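\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\UU}{\mathbb U}
\newcommand{\E}{\mathbf E}
\newcommand{\bI}{\mathbf I}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\wZ}{\widetilde Z}
\newcommand{\Av}{\mathsf A}

\begin{document}

\title[Projections of invariant measures for affine IFS]{Local dimensions of projections of invariant measures for homogeneous affine iterated function systems}
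\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Self-affine measures, invariant measures, projections, exact dimensionality, multiple ergodic averages}
\thanks{2020 {\it Mathematics Subject Classification}: 28A80, 37C45, 37A30}

\begin{abstract}
Let $\{Mx+a_j\}_{j\in\Lambda}$ be an affine iterated function system on $\R^d$, where $M$ is diagonalizable over $\CC$ with non-zero algebraic eigenvalues of modulus less than one. For every ergodic invariant measure and every projection onto a line, we prove that the local dimension of the projected measure exists as a limit in measure, and we express it through the entropy of a Furstenberg-type joining. No separation or non-resonance condition is assumed. The projection is exact dimensional in all directions if the measure has the Kolmogorov property, and for all ergodic measures if the direction avoids an explicit countable union of proper subspaces. For systems with commensurable eigenvalues, almost everywhere existence of the local dimension for all ergodic measures and all directions is shown to be equivalent to almost everywhere convergence of Furstenberg's multiple ergodic averages.
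\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

\subsection{Motivation and the main result}

Let $\Lambda$ be a finite set. A {\em homogeneous affine iterated function system} (IFS) on $\R^d$ is a family $\mathcal S=\{Mx+a_j\}_{j\in\Lambda}$, where $a_j\in\R^d$ and $M$ is an invertible real matrix of spectral radius less than one. Let $\sigma$ be the left shift on $\Sigma=\Lambda^\Z$. The coding map of $\mathcal S$ is
$$
\pi x=\sum_{t\ge 0}M^ta_{x_t}.
$$
For an ergodic $\sigma$-invariant probability measure $m$, we call $\mu=\pi_*m$ an {\em ergodic invariant measure} for $\mathcal S$. The {\em local dimension} of a measure $\nu$ at $z$ is the limit of $\log\nu(B(z,r))/\log r$ as $r\to0$, when there is one. If it exists and is constant $\nu$-a.e., then $\nu$ is {\em exact dimensional}.

Feng \cite{Feng} proved that ergodic invariant measures are exact dimensional for every average contracting affine IFS, homogeneous or not. The case of commuting linear parts is due to Feng and Hu \cite{FengHu}. The results of \cite{Feng} also describe projections along typical Oseledets subspaces. For a homogeneous system these are finitely many fixed subspaces, so the question remains of what happens in all the other directions. We study this question for projections onto lines, in the following class of systems.

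\begin{de}
The IFS $\mathcal S$ is {\em admissible} if $M$ is diagonalizable over $\CC$ and its eigenvalues are algebraic numbers. It is {\em commensurable} if, in addition, all eigenvalues are positive integer powers of one number in $(0,1)$.
\end{de}

The translations are unrestricted, so arbitrary overlaps are allowed. Bedford--McMullen carpets and Sierpi\'nski sponges come from admissible systems. Our main result is the following.

\begin{thm}\label{thm-main}
Let $\mathcal S$ be admissible, $m$ ergodic and $P:\R^d\to\R$ linear. Put $\nu=(P\pi)_*m$. Then:
\begin{itemize}
\item[(i)] As $r\to0$, the functions $x\mapsto \log\nu(B(P\pi x,r))/\log r$ converge in $m$-measure to a function $d_P:\Sigma\to[0,1]$.
\item[(ii)] If $m$ has the Kolmogorov property, then $\nu$ is exact dimensional. The same holds if $m$ is mixing and $\mathcal S$ is commensurable.
\end{itemize}
\end{thm}

Part (ii) covers Bernoulli measures, that is, self-affine measures, as well as mixing Markov and Gibbs measures. A formula for $d_P$ is given in Section~\ref{S-DF}. In general $d_P$ is not constant, and its distribution can even be uniform on an interval (Example~\ref{ex-rot}).

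One would like to have almost everywhere convergence in (i). It turns out that this is tied to a well-known problem in ergodic theory.

\begin{thm}\label{thm-equiv}
The following statements are equivalent.
\begin{itemize}
\item[(a)] For every invertible ergodic probability preserving system $(X,\varrho,T)$, every $n\ge1$ and all $f_1,\dots,f_n\in L^\infty(\varrho)$, the averages
$$
\frac1N\sum_{t=0}^{N-1}f_1(T^ty)f_2(T^{2t}y)\cdots f_n(T^{nt}y)
$$
converge for $\varrho$-a.e.~$y$.
\item[(b)] For every $d$, every commensurable IFS on $\R^d$, every ergodic $m$ and every linear $P:\R^d\to\R$, the local dimension of $(P\pi)_*m$ exists almost everywhere.
\end{itemize}
\end{thm}

Statement (a) was proved by Bourgain \cite{Bourgain} for $n=2$. For all $n$ it is known for Kolmogorov systems \cite{DL}, for distal systems \cite{HSY} and, by a recent preprint, for mixing systems \cite{OpenAI}. See \cite{Kuca} for a survey of the problem. The preprint \cite{OpenAI} is used here only for the last sentence of Theorem~\ref{thm-main}.

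We now review earlier work on projections in prescribed directions. Hochman and Shmerkin \cite{HS} treated products of measures invariant under multiplicatively independent integers. Ferguson, Jordan and Shmerkin \cite{FJS} found the dimension of all non-principal projections of planar carpets under an irrationality condition on the contraction ratios. Analogous results for self-affine measures on carpets are due to Ferguson, Fraser and Sahlsten \cite{FFS} and Py\"or\"al\"a \cite{Pyorala}. Jordan and Rapaport \cite{JR} treated ergodic measures for planar homogeneous self-similar systems with an irrational rotation and the open set condition. For strongly irreducible linear parts see \cite{BHR,BKK}. In these works the hypotheses force the projection to have dimension $\min\{1,\dim_{\rm H}\mu\}$. Feng and Xie \cite{FengXie} and Morris and Sert \cite{MorrisSert} studied a fixed projection for almost all translations, and found ergodic measures whose projections are not exact dimensional.

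Theorem~\ref{thm-main} includes the resonant situations, in which the dimension does drop. The difficulty there is that a letter $x_t$ influences $P\pi x$ at several scales $|\lambda|^t$, one for each eigenvalue $\lambda$. Hence a single scale involves letters at times which are far apart but in fixed proportion, and each of these letters is involved at further scales. Multiplicative structures of this kind occur in the work of Kenyon, Peres and Solomyak \cite{KPS}. We encode the structure in a flow. The theorem of Tao and Austin on multiple ergodic averages provides ergodic limit measures for this flow, and Hochman's inverse theorem \cite{Hochman} controls the entropy lost to overlaps. A tiling of the axis of scales then turns entropy estimates into estimates for the mass of balls.

The results fall short of a projection theorem in the full generality of \cite{Feng}. We do not treat non-homogeneous systems, Jordan blocks, transcendental eigenvalues, or projections of rank greater than one. Algebraicity is used only in Lemma~\ref{lem-depth}.

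\subsection{Dimension formulas}\label{S-DF}

All logarithms are to base $2$. Let $\mathcal S$ be admissible and let $2^{-\chi_1}>\dots>2^{-\chi_s}$ be the distinct moduli of the eigenvalues of $M$. Let $\R^d=E_1\oplus\dots\oplus E_s$ be the corresponding splitting, with projections $\Pi_1,\dots,\Pi_s$. The powers of $O=\sum_i2^{\chi_i}M\Pi_i$ are dense in a compact abelian Lie group $\UU$. Put
$$
\chi=\chi_1,\qquad \gamma_i=\chi/\chi_i\in(0,1],
$$
and let $\Gamma$ be the multiplicative group generated by $\gamma_1,\dots,\gamma_s$.

Let $Y$ be the quotient of $\Sigma\times\UU\times\R$ by the relation $(x,U,\tau+\chi)\sim(\sigma x,UO,\tau)$. We always represent points with $0\le\tau<\chi$. Let $R^u$ be the flow on $Y$ which adds $u$ to $\tau$. On the compact space $Y^\Gamma$, whose points we write as $\omega=(\omega_\gamma)=(x^\gamma,U^\gamma,\tau^\gamma)_{\gamma\in\Gamma}$, define
$$
(\Phi_u\omega)_\gamma=R^{\gamma u}\omega_\gamma,\qquad (D_g\omega)_\gamma=\omega_{g\gamma},\qquad (\iota x)_\gamma=(x,{\rm Id},0)
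$$
for $u\in\R$, $g\in\Gamma$ and $x\in\Sigma$. Then $D_g\Phi_u=\Phi_{gu}D_g$ and $D_g\iota=\iota$.

We call $\theta(\omega)=(U^\gamma,\tau^\gamma)_\gamma$ the {\em phase} of $\omega$. Phases form the compact abelian group $\big((\UU\times\R)/\Z(O^{-1},\chi)\big)^\Gamma$, on which $\Phi$ acts by translation along a one-parameter subgroup. Let $\GG$ be the closure of this subgroup, and put $\Omega=\theta^{-1}(\GG)$. The space $\Omega$ contains $\iota(\Sigma)$ and is preserved by $\Phi$ and by each $D_g$. Under any $\Phi$-invariant probability measure on $\Omega$, the phase is distributed according to the Haar measure of $\GG$.

For an interval $I$, let $W^\gamma_I(\omega)$ be the word $(x^\gamma_t:\chi t-\tau^\gamma\in\gamma I)$. Given $P$, define
\begin{equation}\label{e-Z}
\Xi_{i,I}(\omega)=\sum_{t:\ \chi t-\tau^{\gamma_i}\in\gamma_iI}M^t\Pi_ia_{x^{\gamma_i}_t},\qquad
Z_I(\omega)=\sum_{i=1}^s2^{\tau^{\gamma_i}/\gamma_i}\,P\,U^{\gamma_i}\,\Xi_{i,I}(\omega).
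\end{equation}
Thus $Z_I(\iota x)$ is the sum of the terms $PM^t\Pi_ia_{x_t}$ with $\chi_it\in I$. The {\em window sum} $Z_I$ is additive in $I$, and directly from the definition,
\begin{equation}\label{e-cocycle}
Z_I\circ\Phi_u=2^uZ_{I+u},\qquad |Z_{[a,b)}|\le C2^{-a},\qquad Z_{[0,\infty)}(\iota x)=P\pi x .
\end{equation}
Put $Z^g_I=Z_{gI}\circ D_g$. This is a function of $\theta$ and the words $W_I^{g\gamma_1},\dots,W_I^{g\gamma_s}$. For a finite set $F\subset\Gamma$ write $Z^F_I=(Z^g_I)_{g\in F}$ and $W^F_I=(W^\gamma_I)_{\gamma\in F}$. For a $\Phi$-invariant probability measure $\eta$ on $\Omega$, the limit
$$
h_\eta(F)=\lim_{k\to\infty}\frac1kH_\eta\big(Z^F_{[0,k)}\mid\theta\big)
$$
exists, and equals the infimum over $k$, by subadditivity. The quantity
$$
h_\eta(g\mid F)=h_\eta(F\cup\{g\})-h_\eta(F)
$$
is non-increasing in $F$. Define
\begin{equation}\label{e-delta}
\delta(\eta)=\inf\{h_\eta(1\mid F):\ F\subset\Gamma\cap(0,1)\text{ finite}\}.
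\end{equation}
It is the rate at which exact window sums produce information not already produced at coarser scales.

Finally, let $\Av_{I,x}$ be the distribution of $\Phi_u\iota x$ when $u$ is uniform in $I$. By Lemma~\ref{lem-joining}, as $|I|\to\infty$ the measures $\Av_{I,x}$ converge in $m$-measure to an ergodic measure $\eta_x$.

\begin{thm}\label{thm-formula}
In Theorem~\ref{thm-main}, $d_P(x)=\min\{1,\delta(\eta_x)\}$ for $m$-a.e.~$x$.
\end{thm}

\subsection{Exceptional directions and applications}

For an eigenvalue $\lambda$ of $M$, let $\Pi^\lambda$ be the spectral projection of $\CC^d$ onto its eigenspace. Let $\mathcal A\subset\CC^d$ be the countable additive group generated by all vectors $\lambda^t\Pi^\lambda(a_j-a_{j'})$, $t\in\Z$. Extend linear maps $P:\R^d\to\R$ to $\CC^d$ and put
$$
\mathcal E=\{P:\ P\xi=0\text{ for some }\xi\in\mathcal A\setminus\{0\}\}.
$$
This is a countable union of proper linear subspaces, and it depends only on $\mathcal S$. Outside it, no assumption on $m$ is needed beyond ergodicity.

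\begin{thm}\label{thm-generic}
Let $\mathcal S$ be admissible and $P\notin\mathcal E$. Then for every ergodic invariant measure $\mu$ for $\mathcal S$, the measure $P_*\mu$ is exact dimensional, with dimension $\min\{1,\dim_{\rm H}\mu\}$.
\end{thm}

If $M$ and the $a_j$ have algebraic entries, the theorem applies whenever the coefficients of $P$ are linearly independent over $\overline\Q$. For a Sierpi\'nski sponge $K$ we have $\mathcal A\subset\Q^d$, and $K$ carries an ergodic measure of full dimension \cite{KP}. So $\dim_{\rm H}P(K)=\min\{1,\dim_{\rm H}K\}$ whenever the coefficients of $P$ are rationally independent, whatever multiplicative relations the bases satisfy. For other projection theorems with countably many exceptions, see Wu \cite{Wu}.

\subsection{Organization of the paper}

Section~\ref{S-2} collects facts on entropy and proves a tiling lemma. Section~\ref{S-3} constructs the measures $\eta_x$. In Section~\ref{S-4} we compute the entropy of a window sum at its natural resolution. Section~\ref{S-5} contains the proofs of Theorems~\ref{thm-main}, \ref{thm-formula} and~\ref{thm-generic}, and Section~\ref{S-6} that of Theorem~\ref{thm-equiv}.

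\section{Preliminaries}\label{S-2}

Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on $\mathcal S$ and $P$, and in Section~\ref{S-4} also on the set $F$ fixed there. We write $\D_nz=\lfloor2^nz\rfloor$, and identify $\D_n$ with the partition into its level sets, which we call cells of level $n$.

\subsection{Information and code lengths}

Let $A$ be a random variable taking finitely many values for each value of another variable $B$. Its conditional information is $\bI(A\mid B)=-\log{\rm Prob}(A\mid B)$, and $H(A\mid B)=\E\,\bI(A\mid B)$. We call a random variable $L$ a {\em code length for $A$ given $B$} if
$$
\E\,2^{\bI(A\mid B)-L}\le1 .
$$
We use the following standard facts.
\begin{itemize}
\item[(C1)] If $L=L(A,B)$ satisfies Kraft's inequality $\sum_a2^{-L(a,b)}\le1$ for every $b$, where $a$ runs over the values compatible with $b$, then $L$ is a code length. If $A$ is described in successive steps, possibly together with auxiliary data, and each step satisfies Kraft's inequality given $B$ and the previous steps, then the sum of the lengths is a code length for $A$ given $B$.
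\item[(C2)] By convexity, an average of code lengths is a code length.
\item[(C3)] A code length satisfies $\E(\bI(A\mid B)-L)^+\le2$. If $L_N$ is a code length for $A_N$ given $B_N$, then almost surely $\bI(A_N\mid B_N)\le L_N+2\log N$ for all large $N$, by the Borel--Cantelli lemma.
\end{itemize}

For $\nu=(P\pi)_*m$ put
$$
\bI_N(x)=-\log\nu\{z:\D_Nz=\D_N(P\pi x)\}.
$$
A ball of radius $2^{-N}$ contains the cell of its centre and meets at most three cells of level $N$. So $1\le2^{\bI_N(x)}\nu(B(P\pi x,2^{-N}))$, and the integral of this product is at most $3$. Together with (C3) this gives, for $m$-a.e.~$x$,
\begin{equation}\label{e-dyadic}
-\log\nu(B(P\pi x,2^{-N}))=\bI_N(x)+o(N),\qquad \limsup_{N\to\infty}\bI_N(x)/N\le1 .
\end{equation}
It therefore suffices to study $\bI_N/N$.

\subsection{Entropy of convolutions}

For a probability measure $\xi$ on $\R$ put $H_n(\xi)=\frac1nH(\xi,\D_n)$. A {\em random component of level $i$} is obtained by choosing a cell of level $i$ according to $\xi$, conditioning on it and rescaling it to $[0,1)$.

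\begin{thm}[{Hochman \cite[Theorem 2.7]{Hochman}}]\label{thm-Hochman}
For $\epsilon>0$ and an integer $\ell\ge1$ there is $\rho>0$ such that the following holds for all large $n$. If $\xi,\zeta$ are probability measures on $[0,1)$ with $H_n(\xi*\zeta)<H_n(\xi)+\rho$, then there are disjoint sets $I,J\subset\{1,\dots,n\}$ with $|I\cup J|>(1-\epsilon)n$ such that:
\begin{itemize}
\item for $i\in I$, a random component of $\xi$ of level $i$ has $H_\ell>1-\epsilon$ with probability greater than $1-\epsilon$;
\item for $i\in J$, a random component of $\zeta$ of level $i$ has $H_\ell<\epsilon$ with probability greater than $1-\epsilon$.
\end{itemize}
\end{thm}

Let ${\rm u}(\xi)$ be the probability that a random component of $\xi$, with level uniform in $\{1,\dots,n\}$, has $H_\ell>1-\epsilon$.

\begin{cor}\label{cor-growth}
Let $\epsilon<1/2$, and let $\ell,\rho$ be as above. For all large $n$ and all probability measures $\xi,\zeta$ on $[0,1)$,
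$$
H_n(\xi*\zeta)\ge H_n(\xi)+\rho\big(H_n(\zeta)-2{\rm u}(\xi)-4\epsilon\big)-O(1/n).
$$
\end{cor}

\begin{proof}
The bracket is at most $1$, so we may assume $H_n(\xi*\zeta)<H_n(\xi)+\rho$. Then $|I|\le2{\rm u}(\xi)n$. By telescoping, $H_n(\zeta)$ is the mean of $H_\ell$ over the components of $\zeta$ of levels $1,\dots,n$, up to $O(\ell/n)$. Hence $H_n(\zeta)\le3\epsilon+2{\rm u}(\xi)+O(\ell/n)$, and the bracket is negative for large $n$. Finally, concavity of entropy always gives $H_n(\xi*\zeta)\ge H_n(\xi)-O(1/n)$.
\end{proof}

\subsection{Norm convergence of multiple ergodic averages}

We need the following uniform version of Tao's convergence theorem.

\begin{thm}[{Austin \cite[Theorem 1.1]{Austin}}]\label{thm-Austin}
Let $T_1,\dots,T_n$ be commuting invertible probability preserving maps and $f_1,\dots,f_n\in L^\infty$. For any sequence of intervals $I_N\subset\Z$ with $|I_N|\to\infty$, the averages $|I_N|^{-1}\sum_{t\in I_N}\prod_if_i\circ T_i^t$ converge in $L^2$. The limit does not depend on the sequence.
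\end{thm}

\subsection{A tiling lemma}

The next lemma is a form of the Rokhlin lemma for the action of $\Gamma$ on $(0,\infty)$. Intervals are closed on the left and open on the right.

\begin{lem}\label{lem-tiling}
Let $K\subset\Gamma\cap(0,1]$ be finite with $1\in K$, and let $\epsilon>0$. There are finitely many intervals $J_a$ and finite sets $F_a\subset\Gamma$ such that the intervals $gJ_a$, $g\in F_a$, partition $[0,1)$, and those with $gK\subset F_a$ have total length greater than $1-\epsilon$.
\end{lem}

\begin{proof}
Since $\Gamma$ is finitely generated and abelian, there is a finite set $B\subset\Gamma$ with $|gB\triangle B|<\epsilon|B|/|K|$ for all $g\in K$. Cut $(0,\infty)$ into the intervals $[\kappa^n,\kappa^{n+1})$, with $\kappa>1$ so close to $1$ that for each $u>0$ the points of $uKB$ lie in different intervals. Give these intervals independent uniform labels in $[0,1]$. Let $c(u)$ be the point of $uB$ with the smallest label. For $g\in K$, the probability that $c(gu)\ne c(u)$ is less than $\epsilon/|K|$. So we can fix distinct labels for which
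$$
\{u\in(0,1):\ c(gu)=c(u)\text{ for all }g\in K\}
$$
has length greater than $1-\epsilon$.

The set $F(v)=\{g\in B^{-1}:c(gv)=v,\ gv<1\}$ is constant on the members $J_a$ of a locally finite partition of $(0,\infty)$ into intervals. Denote its value on $J_a$ by $F_a$. The intervals $gJ_a$, $g\in F_a$, partition $(0,1)$, and those with $gK\subset F_a$ make up the set displayed above. Keep a sufficiently large finite set of indices $a$. What is left of $[0,1)$ is a finite union of intervals, and we add each of them with $F_a=\{1\}$.
\end{proof}

\section{Limit measures of the diagonal flow}\label{S-3}

Fix an admissible IFS and an ergodic measure $m$. We say that a measure on $\Omega$ {\em has marginals $m$} if, for each $\gamma$, the pair $(x^\gamma,\tau^\gamma)$ is distributed as the product of $m$ and the uniform measure on $[0,\chi)$. This product measure is ergodic for the suspension flow over $\sigma$. Hence, for $m$-a.e.~$x$ and every bounded interval $J\subset[0,\infty)$, each limit point of $\Av_{NJ,x}$ as $N\to\infty$ is $\Phi$-invariant with marginals $m$. So are almost all of its ergodic components.

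\begin{lem}\label{lem-joining}
There is a measurable family of probability measures $\eta_x$ on $\Omega$ such that for every continuous $f$,
$$
\Av_{I,x}(f)\to\eta_x(f)\quad\text{in }L^2(m)\text{ as }|I|\to\infty,
$$
uniformly in the position of $I$. For $m$-a.e.~$x$, the measure $\eta_x$ is $\Phi$-invariant and ergodic, has marginals $m$, and is invariant under every $D_g$.
\end{lem}

\begin{proof}
For convergence it suffices to take $f(\omega)=\prod_{\gamma\in F}f_\gamma(\omega_\gamma)$, with $F$ finite and $f_\gamma\in C(Y)$. Give $Y$ the $R$-invariant measure $m\times{\rm Haar}\times{\rm uniform}$, and put
$$
A_I(y)=\frac1{|I|}\int_I\prod_{\gamma\in F}f_\gamma(R^{\gamma u}y)\,du .
$$
Apply Theorem~\ref{thm-Austin} to the maps $R^\gamma$ and the functions $f_\gamma\circ R^{\gamma v}$, and integrate over $v\in[0,1)$. This shows that $A_I$ converges in $L^2(Y)$ as $|I|\to\infty$, uniformly in the position of $I$.

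Translations in the coordinates $U$ and $\tau$ commute with $R$. Hence $A_I(x,U,\tau)$ tends to $A_I(x,{\rm Id},0)=\Av_{I,x}(f)$ as $(U,\tau)\to({\rm Id},0)$, uniformly in $x$ and $I$. Averaging over a small neighbourhood of $({\rm Id},0)$ shows that $\Av_{I,x}(f)$ is Cauchy in $L^2(m)$. The limit is positive and linear in $f$, and $C(\Omega)$ is separable, so the limit is given by measures $\eta_x$.

Along a subsequence, $\Av_{[0,N),x}\to\eta_x$ for a.e.~$x$. This gives $\Phi$-invariance and the marginals. Invariance under $D_g$ follows from $(D_g)_*\Av_{I,x}=\Av_{gI,x}$. For ergodicity, let $f$ be continuous and put $f_T=\frac1T\int_0^Tf\circ\Phi_v\,dv$. Expanding the square gives
$$
\iint|f_T-\eta_x(f)|^2\,d\eta_x\,dm=\lim_{N\to\infty}\frac1N\int_0^N\!\!\int|\Av_{[u,u+T),x}(f)-\eta_x(f)|^2\,dm\,du .
$$
By uniformity in the position, this tends to $0$ as $T\to\infty$. By the mean ergodic theorem, for a.e.~$x$ the projection of $f$ onto the invariant functions in $L^2(\eta_x)$ is constant. Now let $f$ run over a countable dense set.
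\end{proof}

For linear averages in discrete time, ergodicity of such limit measures was proved in \cite{HSY}. Part (i) of the next lemma follows the idea of Derrien and Lesigne \cite{DL}.

\begin{lem}\label{lem-pointwise}
In each of the following cases, $\Av_{[0,N),x}\to\eta_x$ for $m$-a.e.~$x$:
\begin{itemize}
\item[(i)] $m$ has the Kolmogorov property;
\item[(ii)] $\mathcal S$ is commensurable and $m$ is mixing;
\item[(iii)] $\mathcal S$ is commensurable and statement {\rm(a)} of Theorem~\ref{thm-equiv} holds.
\end{itemize}
In cases {\rm(i)} and {\rm(ii)}, $\eta_x$ does not depend on $x$.
\end{lem}

\begin{proof}
(i) Consider functions $\phi(\theta)\prod_{\gamma\in F}f_\gamma(x^\gamma)$, where $\phi$ is bounded and continuous at Haar-a.e.\ point of $\GG$, and each $f_\gamma$ depends on finitely many letters. Their linear combinations approximate every continuous function uniformly. We show by induction on $|F|$ that their averages tend almost everywhere to $\int\phi\,\prod_\gamma\int f_\gamma\,dm$. For $F=\emptyset$ this is equidistribution in $\GG$.

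Let $\gamma=\max F$, and let $\B_{-r}$ be the $\sigma$-algebra generated by $(x_t)_{t\le-r}$. Write
$$
f_\gamma=\int f_\gamma\,dm+f'+f'',\qquad f'=f_\gamma-\E_m(f_\gamma\mid\B_{-r}).
$$
The constant term is handled by the induction hypothesis. By Birkhoff's theorem, the contribution of $f''$ is asymptotically at most a constant times $\|f''\|_1$. This norm tends to $0$ as $r\to\infty$, by the Kolmogorov property.

Let $\xi_u(x)$ be the value at $\Phi_u\iota x$ of the product with $f'$ in place of $f_\gamma$. Suppose that $u\ge0$ and $u'-u$ is larger than a suitable constant, and put $n=\lfloor\gamma u'/\chi\rfloor$. Then all factors of $\xi_u\xi_{u'}$ except $f'\circ\sigma^n$ depend only on $(x_t)_{t\le n-r}$. So $\int\xi_u\xi_{u'}\,dm=0$. The averages of $\xi_u$ over $[0,N)$ therefore have second moment $O(1/N)$. They tend to $0$ almost everywhere along the squares, and hence along all $N$ because $\xi_u$ is bounded.

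(ii) and (iii) Here $\UU$ is trivial and $\Gamma\subset\Q$. Let $f=\prod_{\gamma\in F}f_\gamma(\omega_\gamma)$, and let $n$ be a common denominator of $F$. For an integer $t$ and $v\in[0,n\chi)$,
$$
f(\Phi_{n\chi t+v}\iota x)=\prod_{\gamma\in F}f_\gamma\big(R^{\gamma v}(\sigma^{n\gamma t}x,{\rm Id},0)\big),
$$
and the numbers $n\gamma$ are distinct positive integers. In case (iii), for each $v$ the averages over $t$ converge almost everywhere. In case (ii) we use the theorem of \cite{OpenAI}: for an invertible mixing system, the averages in Theorem~\ref{thm-equiv}(a) converge almost everywhere to the product of the integrals. In both cases it remains to integrate over $v$.
\end{proof}

Define the rounded window sums
$$
\wZ_{[a,b)}=\D_bZ_{[a,b)},\qquad \wZ^g_I=\wZ_{gI}\circ D_g .
$$
By \eqref{e-cocycle}, $\wZ_I\circ\Phi_u=\wZ_{I+u}$. From now on, a subscript $k$ on $W$, $Z$ or $\wZ$ stands for the interval $[0,k)$. A {\em $k$-observable} is a finite tuple of variables of the forms $W^\gamma_k$, $Z^g_k$, $\wZ^g_k$.

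\begin{lem}\label{lem-codes}
Let $A,B$ be $k$-observables. There is a countable family of bounded functions $L=L(\theta,A,B)\ge0$ on $\Omega$, each satisfying Kraft's inequality in $A$ for every value of $(\theta,B)$, with the following property. For every $\Phi$-invariant probability measure $\eta$ on $\Omega$, each $L$ is continuous $\eta$-almost everywhere, and
$$
\inf_L\int L\,d\eta=H_\eta(A\mid B,\theta).
$$
\end{lem}

\begin{proof}
Both observables are functions of $\theta$ and $W=W_k^F$ for some finite $F$. Let the {\em pattern} of $\theta$ consist of the index sets of the words in $W$, together with the partitions which $A$ and $B$ induce on the set of possible values of $W$. There are finitely many patterns.

The pattern depends only on the image of $\theta$ in a finite-dimensional torus. Outside the closed null set where some $\tau^\gamma$, $\gamma\in F$, equals $0$ or $-\gamma k$ modulo $\chi$, the index sets are locally constant. There each window sum is, for fixed $W$, a real analytic function of $\theta$. A real analytic function on a connected open set is constant or has null level sets. So the pattern is locally constant at Haar-a.e.~$\theta$.

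Choose an increasing generating sequence of finite partitions of $\GG$ into sets with null boundary, each refining the partition by patterns. Take all functions $L=-\log q$, where $q$ is a conditional probability of $A$ given $B$ with positive rational values, which depends on $\theta$ only through one of these partitions. The formula for the infimum follows from the martingale convergence theorem.
\end{proof}

\section{Entropy of window sums}\label{S-4}

The aim of this section is to show that rounding a window sum loses entropy only when the line has no room for it.

\begin{pro}\label{pro-key}
Let $\eta$ be an ergodic $\Phi$-invariant probability measure on $\Omega$, let $F\subset\Gamma$ be finite and let $g\in\Gamma$. Then
$$
\lim_{k\to\infty}\frac1kH_\eta\big(Z^g_k\mid\wZ^g_k,Z^F_k,\theta\big)=\big(h_\eta(g\mid F)-g\big)^+ .
$$
\end{pro}

The proof follows Hochman's scheme \cite{Hochman}, in which entropy hidden at small scales is shown to increase the entropy of a convolution. As in \cite{JR}, independence is replaced by the approximate independence of long blocks. We have no exponential separation. Its place is taken by the next lemma, which is related in spirit to the argument of Shmerkin and Solomyak reproduced in \cite{Hochman} and to Rapaport's work \cite{Rapaport}. By the {\em possible values} of $Z_k$ at a phase $\theta$ we mean the values obtained from all choices of the letters.

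\begin{lem}\label{lem-depth}
{\rm(i)} There is a constant $L$ such that for each large $k$ there is a set $\mathcal T_k\subset\R$, a union of at most $L$ intervals of length $Lk$, with the following property. For all $\theta$ outside a set of Haar measure at most $2^{-k}$, any two distinct possible values $z,z'$ of $Z_k$ satisfy $-\log|z-z'|\in\mathcal T_k$.

{\rm(ii)} If $P\notin\mathcal E$ and $k>0$, then for Haar-a.e.~$\theta$ the value of $Z_k$ determines the vectors $\Xi_{i,[0,k)}$, $1\le i\le s$.
\end{lem}

\begin{proof}
The sum $Z_k$ depends on $\theta$ through its coordinates $\gamma_1,\dots,\gamma_s$. These range over a torus, which we parametrize by $y$ in a fundamental parallelepiped $B\subset\R^r$ of its exponential map. The $i$-th coordinate lifts to a continuous homomorphism $y\mapsto(U_i(y),\tau_i(y))\in\UU\times\R$. With $n_i=\lfloor\tau_i(y)/\chi\rfloor$, which is bounded on $B$, we have $U^{\gamma_i}=U_i(y)O^{n_i}$ and $\tau^{\gamma_i}=\tau_i(y)-n_i\chi$.

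Therefore, on the eigenspace of an eigenvalue $\lambda$ of modulus $2^{-\chi_i}$, the operator $2^{\tau^{\gamma_i}/\gamma_i}U^{\gamma_i}$ is multiplication by $\lambda^{n_i}\psi_\lambda(y)$, where $\psi_\lambda:\R^r\to\CC^\times$ is a continuous homomorphism. Group together the eigenvalues with the same homomorphism. For two choices of letters, giving values $z,z'$ and vectors $\Xi_i,\Xi'_i$, we get
\begin{equation}\label{e-exp}
z-z'=\sum_\psi\psi(y)\,P\xi_\psi,\qquad \xi_\psi=\sum_{\lambda:\ \psi_\lambda=\psi}\lambda^{n_i}\Pi^\lambda(\Xi_i-\Xi'_i),
\end{equation}
where $i$ is determined by $|\lambda|$. Each $\xi_\psi$ lies in the set $\mathcal A_k\subset\mathcal A$ of sums
$$
\sum_\lambda\sum_{|t|\le Ck}\lambda^t\Pi^\lambda(a_{j(\lambda,t)}-a_{j'(\lambda,t)}),
$$
at least for $k\ge1$. This set has $2^{O(k)}$ elements.

Distinct homomorphisms $\psi$ are linearly independent real analytic functions. If $P\notin\mathcal E$ and $\Xi_i\ne\Xi'_i$ for some $i$, then some $\xi_\psi$ is non-zero, and so $P\xi_\psi\ne0$. For each of the countably many such tuples $(\xi_\psi)$, the sum in \eqref{e-exp} vanishes only on a null set. This proves (ii).

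For (i) we use the sublevel set estimate for a finite-dimensional space of analytic functions; see for instance \cite[Proposition 3.4]{KM}. It gives $\kappa>0$ such that for all non-zero $(v_\psi)$ and all $t>0$,
$$
{\rm Leb}\Big\{y\in B:\ \Big|\sum_\psi\psi(y)v_\psi\Big|\le t\max_\psi|v_\psi|\Big\}\le Ct^\kappa .
$$
Take $t=2^{-C'k}$ with $C'$ large, and sum over the $2^{O(k)}$ tuples with entries in $P(\mathcal A_k)$. Outside a set of phases of measure at most $2^{-k}$, every non-zero difference $z-z'$ then satisfies $\log|z-z'|=\log|v|+O(k)$ for some non-zero $v\in P(\mathcal A_k)$.

It remains to locate the numbers $\log|v|$. Let $\mathbb K$ be the number field generated by the eigenvalues. The $\mathbb K$-span of the numbers $P\Pi^\lambda a_j$ is a finite-dimensional vector space over $\Q$, on which multiplication by $\lambda^{\pm1}$ is $\Q$-linear. So in a fixed basis, after multiplication by a common integer, the elements of $P(\mathcal A_k)$ have integer coordinates of size $2^{O(k)}$.

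List the non-zero elements of $P(\mathcal A_k)$ by increasing modulus. Let $v_1,v_2,\dots$ be those which are not in the $\Q$-span of their predecessors. There are $O(1)$ of them. Any $v$ in the list is a rational combination of $v_1,\dots,v_j$, where $v_j$ is the last of these not after $v$. By Cramer's rule the coefficients are $2^{O(k)}$. Hence $|v_j|\le|v|\le2^{O(k)}|v_j|$, and (i) follows.
\end{proof}

We turn to Proposition~\ref{pro-key}. Since $Z^{g'}_k=Z^{g'/g}_{gk}\circ D_g$, replacing $\eta$ by $(D_g)_*\eta$ reduces it to the case $g=1$. For the rest of the section fix $\eta$ and $F$. {\em All probabilities in information functions and entropies are conditioned on $\theta$}, and we omit $\theta$ from the notation. Put
$$
V_I=Z^F_I,\qquad W_I=W_I^{F'},\qquad F'=\{g\gamma_i:\ g\in F\cup\{1\},\ 1\le i\le s\}.
$$
Given $\theta$, the word $W_I$ takes $2^{O(|I|+1)}$ values and determines $V_I$ and $Z_I$. Write $V_k=V_{[0,k)}$ and
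$$
v=h_\eta(F),\qquad h=h_\eta(1\mid F),\qquad \beta=\lim_{k\to\infty}\frac1kH(W_k)-v,\qquad \epsilon_\ell=\frac1\ell H(V_\ell)-v .
$$
Then $\epsilon_\ell\ge0$ and $\epsilon_\ell\to0$.

\begin{lem}\label{lem-conc}
The limit $f=\lim_{k\to\infty}\frac1kH(W_k\mid V_k,\wZ_k)$ exists, and
$$
\E\Big(\frac1k\bI(W_k\mid V_k,\wZ_k)-f\Big)^+\to0,\qquad \E\Big(\frac1k\bI(W_k\mid V_k)-\beta\Big)^+\to0 .
$$
\end{lem}

\begin{proof}
Fix $\ell\ge1$ and $u\in[0,\ell)$. Let $I_j=[u+j\ell,u+(j+1)\ell)$ for $0\le j<n=\lfloor k/\ell\rfloor-1$. We describe $W_k$ given $(V_k,\wZ_k)$ as follows.

First give $\mathbf V=(V_{I_j})_j$, with length $\bI(\mathbf V\mid V_k)$. This length is non-negative, and its mean is at most
$$
nH(V_\ell)+O(\ell)-H(V_k)\le k\epsilon_\ell+O(\ell).
$$
Next give the $O(\ell)$ letters which lie outside the blocks. Then treat the blocks from left to right. By \eqref{e-cocycle}, $\wZ_k$ and the earlier letters leave $O(1)$ possibilities for $\wZ_{I_j}$. Specify one, and then give $W_{I_j}$ with length $\varphi\circ\Phi_{u+j\ell}$, where $\varphi=\bI(W_\ell\mid V_\ell,\wZ_\ell)$.

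Average this code length over $u$. The last terms add up to $\frac1\ell\int_0^{n\ell}\varphi\circ\Phi_u\,du$. By (C3) and the ergodic theorem,
$$
\limsup_{k\to\infty}\E\Big(\frac1k\bI(W_k\mid V_k,\wZ_k)-\frac1\ell H(W_\ell\mid V_\ell,\wZ_\ell)\Big)^+\le\epsilon_\ell+O(1/\ell).
$$
Let $\ell\to\infty$ along a sequence realizing the lower limit of $\frac1\ell H(W_\ell\mid V_\ell,\wZ_\ell)$. This proves the existence of $f$ and the first convergence. The second is proved in the same way, omitting $\wZ$.
\end{proof}

Consequently
$$
\alpha:=\lim_{k\to\infty}\frac1kH(\wZ_k\mid V_k)=\beta-f
$$
exists. Clearly $\alpha\le\min\{1,h\}$. The limit in Proposition~\ref{pro-key} equals $h-\alpha$, so we have to prove that $\alpha=\min\{1,h\}$.

For integers $0\le j\le k-\ell$, let $\B_j$ be the $\sigma$-algebra generated by $\theta$, $V_k$ and $\D_jZ_k$. Let $e_j$ be the entropy of the conditional distribution of $\D_{j+\ell}Z_k$ given $\B_j$. It is a $\B_j$-measurable random variable.

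\begin{lem}\label{lem-uniform}
$\displaystyle\lim_{\ell\to\infty}\limsup_{k\to\infty}\frac1k\sum_{j=0}^{k-\ell}\E\Big|\frac{e_j}\ell-\alpha\Big|=0$.
\end{lem}

\begin{proof}
Fix $\epsilon>0$. By Lemma~\ref{lem-conc}, for large $\ell$ the event
$$
G=\{\bI(W_\ell\mid V_\ell)\le(\beta+\epsilon)\ell,\quad \bI(W_\ell\mid V_\ell,\wZ_\ell)\le(f+\epsilon)\ell\}
$$
has probability at least $1-\epsilon$. We also assume $\epsilon_\ell\le\epsilon$ and $1/\ell\le\epsilon$. On $G$, the word $W_\ell$ takes at most $2^{(\beta+\epsilon)\ell}$ values for given $\theta,V_\ell$, and at most $2^{(f+\epsilon)\ell}$ values for given $\theta,V_\ell,\wZ_\ell$.

Let $I=[j,j+\ell)$, and let $\B'_j$ be generated by $\B_j$, $W_{[0,j)}$ and $V_I$. Conditionally on $\B'_j$, let $e'_j$ and $w_j$ be the entropies of $\D_{j+\ell}Z_k$ and of $W_I$, and let $p_j$ be the probability of $\Phi_j^{-1}G^c$. Then $\E p_j\le\epsilon$. Since $Z_k=Z_{[0,j)}+Z_I+O(2^{-j-\ell})$, the conditional entropy of $\wZ_I$ is $e'_j+O(1)$. Hence
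\begin{equation}\label{e-two}
w_j\le(\beta+\epsilon)\ell+O(1+\ell p_j),\qquad e'_j\ge w_j-(f+\epsilon)\ell-O(1+\ell p_j).
\end{equation}

Let $j$ run through one residue class modulo $\ell$. The intervals $I$ and two end pieces partition $[0,k)$. Let $\mathbf V$ be the list of the values of $V$ on all these intervals; it determines $V_k$. Also, $\D_jZ_k$ takes $O(1)$ values given $W_{[0,j)}$. The chain rule therefore gives
\begin{align*}
\sum_j\E w_j&\ge\sum_jH(W_{[j,j+\ell)}\mid W_{[0,j)},\mathbf V)-O(k/\ell)\\
&\ge H(W_k)-H(\mathbf V)-O(\ell+k/\ell)\ge(\beta-O(\epsilon))k-O(\ell).
\end{align*}
Below, ``on average'' refers to all $j\in[0,k-\ell]$, with $k$ large. We have shown that $\E w_j\ge(\beta-O(\epsilon))\ell$ on average. With the first inequality in \eqref{e-two}, this gives $\E(\beta\ell-w_j)^+=O(\epsilon\ell)$ on average. The second inequality then gives $\E(\alpha\ell-e'_j)^+=O(\epsilon\ell)$ on average. By concavity $e_j\ge\E(e'_j\mid\B_j)$, so the same bound holds for $e_j$.

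On the other hand, telescoping gives $\sum_j\E e_j=\ell H(\wZ_k\mid V_k)+O(\ell^2)$. So the average of $\E e_j$ tends to $\alpha\ell$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro-key}]
Suppose that $\alpha<\min\{1,h\}$. Below, $k$ is a large integer and $o(1)$ refers to $k\to\infty$.

\smallskip
{\em Step 1. A range of small scales which carries entropy.} Call $\theta$ {\em bad} if it lies in the exceptional set of Lemma~\ref{lem-depth}(i), and {\em good} otherwise. Let $V^*$ equal $V_k$ for good $\theta$ and $(V_k,Z_k)$ for bad $\theta$. Conditioning on $V^*$ instead of $V_k$ changes the entropy of any function of $Z_k$ by $O(k2^{-k})$. In particular,
$$
H(Z_k\mid\D_kZ_k,V^*)=(h-\alpha+o(1))k .
$$
Suppose that $a<b$ are integers, $(a,b]$ misses $\mathcal T_k$ and $\theta$ is good. Then the possible values of $Z_k$ in a cell of level $a$ occupy at most two cells of level $b$. If $(a,\infty)$ misses $\mathcal T_k$, there is at most one such value. Only $O(1)$ of the intervals $(pk,(p+1)k]$ meet $\mathcal T_k$. So there are $c>0$, independent of $k$, and an integer $p=p(k)\ge1$ with
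\begin{equation}\label{e-deep}
H(\D_{(p+1)k}Z_k\mid\D_{pk}Z_k,V^*)\ge ck .
\end{equation}

Fix $\epsilon<\min\{c/16,(1-\alpha)/2\}$. By Lemma~\ref{lem-uniform} we can fix $\ell$ such that for all large $k$,
\begin{equation}\label{e-porous}
\frac1k\sum_j\eta\{e_j>(1-\epsilon)\ell\}<c/16 .
\end{equation}
Let $\rho$ be given by Theorem~\ref{thm-Hochman}. Take a large integer $n$, then a large multiple $k$ of $n$, and finally a multiple $K$ of $k$ which will tend to infinity.

\smallskip
{\em Step 2. A filtration.} For $0\le b<K/k$ put
$$
Y_b=Z_{[bk,(b+1)k)},\qquad V^*_b=V^*\circ\Phi_{bk},\qquad \mathbf V^*=(V^*_b)_b .
$$
Then $Z_K=\sum_bY_b$, and $\mathbf V^*$ determines $V_K$. Let $\F_j$ be generated by $\theta$, $\mathbf V^*$ and all the $\D_jY_b$. We claim that
\begin{equation}\label{e-osc}
\text{on each atom of $\F_j$, the sum $\textstyle\sum_bY_b$ varies by $O(2^{-j})$,}
\end{equation}
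even when the $Y_b$ range independently over their possible values in that atom. Indeed, blocks with bad phase are fixed by $\mathbf V^*$. For any other block, two possible values of $Y_b$ in the same cell of level $j$ are equal, or differ by $2^{-bk-t}$ with $t\in\mathcal T_k$ and $bk+t>j$. So each interval $[e,e+Lk]$ of $\mathcal T_k$ contributes at most
$$
\sum_{b:\ bk+e+Lk>j}2^{-\max\{j,\,bk+e\}}\le(L+3)2^{-j}.
$$
This proves \eqref{e-osc}. From now on $j$ runs over the multiples of $n$ in $[0,K)$. By \eqref{e-osc} and the chain rule,
\begin{equation}\label{e-chain}
H(\wZ_K\mid V_K)\ge\sum_jH(\D_{j+n}Z_K\mid\F_j)-O(K/n).
\end{equation}

\smallskip
{\em Step 3. Making the blocks independent.} Let $Q$ be the conditional distribution of $(Y_b)_b$ given $(\theta,\mathbf V^*)$. Let $Q'$ be the product over $b$ of the conditional distributions of $Y_b$ given $(\theta,V^*_b)$. We have
$$
H((Y_b)_b,\mathbf V^*)\ge H(Z_K,V_K)\ge(h+v)K,\qquad H(\mathbf V^*)\le\sum_bH(V^*_b).
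$$
So the mean relative entropy of $Q$ with respect to $Q'$ is
$$
\sum_bH(Y_b\mid V^*_b)-H((Y_b)_b\mid\mathbf V^*)\le K\Big(\frac1kH(Z_k,V_k)-h-v\Big)=o(1)K .
$$
Condition $Q$ and $Q'$ on the atom of $\F_j$ containing the random point, and restrict them to $\F_{j+n}$. Let $t_j$ be the total variation distance between the two resulting measures. By the chain rule for relative entropy and Pinsker's inequality, the average of $\E t_j$ over $j$ is $o(1)$ for fixed $n$, uniformly in $K$.

By \eqref{e-osc}, $\D_{j+n}\sum_bY_b$ differs by $O(1)$ from an integer valued $\F_{j+n}$-measurable function which takes $O(2^n)$ values on each atom of $\F_j$. Hence its entropies under the conditioned measures $Q$ and $Q'$ differ by $O(1+nt_j)$.

Under $Q'$ conditioned on an atom of $\F_j$, the $Y_b$ are independent. Let $\xi_{b,j}$ be the conditional distribution of $Y_b$ given $(\theta,V^*_b,\D_jY_b)$, rescaled to $[0,1)$. For $j\ge pk$ put $b=\lfloor j/k\rfloor$, and keep only the summands $Y_b$ and $Y_{b-p}$. Adding the independent sum of all the others can decrease the entropy by at most $O(1)$. So
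\begin{equation}\label{e-conv}
\frac1nH(\D_{j+n}Z_K\mid\F_j)\ge\E H_n(\xi_{b,j}*\xi_{b-p,j})-O(1/n+\E t_j).
\end{equation}

\smallskip
{\em Step 4. The entropy gain.} Average over those $j$ which lie in a fixed block $[bk,(b+1)k)$ with $b\ge p$. By \eqref{e-cocycle} and the invariance of $\eta$:
\begin{itemize}
\item the average of $\E H_n(\xi_{b,j})$ is $\frac1kH(\D_kZ_k\mid\D_0Z_k,V^*)=\alpha+o(1)$;
\item the average of $\E H_n(\xi_{b-p,j})$ is at least $c$, by \eqref{e-deep};
\item the average of $\E\,{\rm u}(\xi_{b,j})$ is at most $c/16+o(1)$, by \eqref{e-porous}, since a component of a component is a component.
\end{itemize}
Apply Corollary~\ref{cor-growth} in \eqref{e-conv}, insert the result in \eqref{e-chain}, divide by $K$ and let $K\to\infty$. This gives
$$
\alpha\ge\alpha+\rho c/2-O(1/n)-o(1).
$$
Neither $\rho$ nor $c$ depends on $n$ or $k$. We obtain a contradiction by taking $n$, and then $k$, large.
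\end{proof}

\section{Local dimensions of projected measures}\label{S-5}

Let $h_m$ denote the entropy of $m$. For each finite $F_0\subset\Gamma\cap(0,1)$ and each rational $\epsilon>0$, fix a tiling $(J_a,F_a)$ as in Lemma~\ref{lem-tiling}, with
$$
K=\{g\gamma_i:\ g\in F_0\cup\{1\},\ 1\le i\le s\}.
$$
Put
$$
G_a=\{g\in F_a:\ g\gamma_i\in F_a\text{ for all }i\},\qquad G_{a,g}=G_a\cap(0,g).
$$
Then $Z_k^{G_a}$ is a function of $\theta$ and $W_k^{F_a}$. Moreover,
\begin{equation}\label{e-cover}
\text{the intervals $gJ_a$ with $g\in G_a$ and $gF_0\subset G_{a,g}$ have total length $>1-\epsilon$.}
\end{equation}

\begin{pro}\label{pro-coding}
For $m$-a.e.~$x$ the following holds for all these tilings. Suppose that along some sequence of integers $N\to\infty$ we have $\Av_{NJ_a,x}\to\eta^a$ for every $a$. Then along this sequence,
\begin{align}
\limsup\frac{\bI_N(x)}N&\le\sum_a|J_a|\,h_{\eta^a}(G_a)+C\epsilon,\label{e-upper}\\
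\liminf\frac{\bI_N(x)}N&\ge\frac{h_m}\chi-\sum_a|J_a|\Big(r_a+\sum_{g\in G_a}r_{a,g}\Big)-C\epsilon,\label{e-lower}
\end{align}
where $C$ depends only on $\mathcal S$, and
\begin{align*}
r_a&=\lim_{k\to\infty}\frac1kH_{\eta^a}(W_k^{F_a}\mid Z_k^{G_a},\theta),\\
r_{a,g}&=\limsup_{k\to\infty}\frac1kH_{\eta^a}(Z^g_k\mid\wZ^g_k,Z_k^{G_{a,g}},\theta).
\end{align*}
\end{pro}

\begin{proof}
Fix a tiling and an integer $k$. From Lemma~\ref{lem-codes} choose
\begin{itemize}
\item functions $L_a$ for $Z_k^{G_a}$, with no conditioning observable;
\item functions $L'_a$ for $W_k^{F_a}$ given $Z_k^{G_a}$;
\item functions $L_{a,g}$ for $Z_k^g$ given $(\wZ^g_k,Z_k^{G_{a,g}})$.
\end{itemize}
There are countably many such choices. In this proof, terms written $O(1)$ may depend on them, but not on $N$ or $x$.

Let $u\in[0,k)$. An {\em $a$-window} is an interval $I=[v,v+k)\subset NJ_a$ with $v\in u+k\Z$. The phase of $\Phi_v\iota x$ does not depend on $x$. At this point, $W^\gamma_k$ is the word $(x_t:\chi t\in\gamma I)$, and
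$$
Z^g_k(\Phi_v\iota x)=2^{gv}Z_{gI}(\iota x),\qquad \wZ^g_k(\Phi_v\iota x)=\wZ_{gI}(\iota x).
$$
The intervals $\gamma I$, over all $a$, all $a$-windows $I$ and all $\gamma\in F_a$, are disjoint. They cover $[0,N)$ except for $O(1)$ intervals of length $O(1)$. Let $S$ be the complement in $[0,N)$ of the intervals $gI$ with $g\in G_a$. By \eqref{e-cover}, $S$ is a union of $O(1)$ intervals of total length at most $\epsilon N+O(1)$. Call $x_t$ a {\em spare letter} if $\chi_it\in S$ for some $i$. The spare letters can be written down with length $C\epsilon N+O(1)$.

\smallskip
{\em Description of $\D_N(P\pi x)$.} Give the spare letters. Then, for each $a$-window $I$, give $(Z_{gI}(\iota x))_{g\in G_a}$ with length $L_a(\Phi_v\iota x)$. These data determine $Z_{[0,N)}(\iota x)$. By \eqref{e-cocycle} they leave boundedly many possibilities for $\D_N(P\pi x)$. Averaging over $u$, we see that
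\begin{equation}\label{e-code1}
\sum_a\frac{N|J_a|}k\Av_{NJ_a,x}(L_a)+C\epsilon N+O(1)
\end{equation}
is a code length for $\D_N(P\pi x)$.

\smallskip
{\em Description of $X_N=(x_t)_{0\le\chi t<N}$ given $\D_N(P\pi x)$.} Give the spare letters. Then go through all the intervals $gI$ with $g\in G_a$ from left to right. On reaching $gI=[b,b')$ we know $Z_{[0,b)}(\iota x)$. We also know $Z_{g'I}(\iota x)$ for $g'\in G_{a,g}$, because $g'I$ lies to the left of $gI$. Since $b'\le N$ and
$$
|P\pi x-Z_{[0,b)}(\iota x)-Z_{gI}(\iota x)|\le C2^{-b'},
$$
there are at most $C_0$ possibilities for $\wZ_{gI}(\iota x)$, where $C_0$ depends only on $\mathcal S$ and $P$. Specify one, and then give $Z_{gI}(\iota x)$ with length $L_{a,g}(\Phi_v\iota x)$.

When this is finished, give for each $a$-window the words $(x_t:\chi t\in\gamma I)$, $\gamma\in F_a$, with length $L'_a(\Phi_v\iota x)$. Finally give the $O(1)$ remaining letters. Averaging over $u$, we see that
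\begin{equation}\label{e-code2}
\sum_a\frac{N|J_a|}k\Av_{NJ_a,x}\Big(L'_a+\sum_{g\in G_a}(L_{a,g}+\log C_0)\Big)+C\epsilon N+O(1)
\end{equation}
is a code length for $X_N$ given $\D_N(P\pi x)$.

\smallskip
For $m$-a.e.~$x$, the conclusion of (C3) holds for \eqref{e-code1} and \eqref{e-code2} simultaneously for all the countably many choices. The measures $\eta^a$ are $\Phi$-invariant, so the functions in these expressions are continuous $\eta^a$-almost everywhere. Hence their averages converge to their $\eta^a$-integrals along the given sequence. Take the infimum over the functions, using Lemma~\ref{lem-codes}, and let $k\to\infty$. From \eqref{e-code1} we get \eqref{e-upper}. From \eqref{e-code2} we get \eqref{e-lower}, because
$$
\bI_N\ge\bI(X_N)-\bI(X_N\mid\D_N(P\pi x))
$$
and $\bI(X_N)/N\to h_m/\chi$ almost everywhere, by the Shannon--McMillan--Breiman theorem.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-main} and~\ref{thm-formula}]
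Let $x$ be typical, and consider a sequence of integers $N$ along which $\Av_{NJ,x}\to\eta=\eta_x$ for each of the countably many intervals $J$ in our tilings. We claim that along this sequence
\begin{equation}\label{e-claim}
\bI_N(x)/N\to\min\{1,\delta(\eta)\}.
\end{equation}

Fix a tiling. Since $\eta$ is invariant under $D_g$, we have $h_\eta(gF)=gh_\eta(F)$. Put $h_{a,g}=h_\eta(1\mid g^{-1}G_{a,g})$. Then
$$
h_\eta(g\mid G_{a,g})=gh_{a,g},\qquad h_\eta(G_a)=\sum_{g\in G_a}gh_{a,g},\qquad \delta(\eta)\le h_{a,g}\le C .
$$
If $gF_0\subset G_{a,g}$, then $h_{a,g}\le h_\eta(1\mid F_0)$. So \eqref{e-cover} and \eqref{e-upper} give
$$
\limsup\bI_N(x)/N\le h_\eta(1\mid F_0)+O(\epsilon).
$$
As $F_0$ and $\epsilon$ are arbitrary, this and \eqref{e-dyadic} prove the upper bound in \eqref{e-claim}.

Since $\eta$ has marginals $m$,
$$
r_a\le\sum_{\gamma\in F_a}\gamma h_m/\chi-h_\eta(G_a).
$$
Since $\eta$ is ergodic, Proposition~\ref{pro-key} gives $r_{a,g}=g(h_{a,g}-1)^+$. Also $\sum_a\sum_{\gamma\in F_a}|\gamma J_a|=1$. So \eqref{e-lower} and \eqref{e-cover} give
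\begin{align*}
\liminf\bI_N(x)/N&\ge\sum_a\sum_{g\in G_a}|gJ_a|\min\{1,h_{a,g}\}-C\epsilon\\
&\ge(1-\epsilon)\min\{1,\delta(\eta)\}-C\epsilon .
\end{align*}
This proves \eqref{e-claim}.

By Lemma~\ref{lem-joining} and a diagonal argument, every sequence of integers tending to infinity has a subsequence along which $\Av_{NJ,x}\to\eta_x$ for a.e.~$x$ and all our intervals $J$. Hence $\bI_N/N\to\min\{1,\delta(\eta_x)\}$ in measure. By \eqref{e-dyadic}, this proves Theorem~\ref{thm-main}(i) and Theorem~\ref{thm-formula}.

In the cases listed in Lemma~\ref{lem-pointwise}, for a.e.~$x$ we have $\Av_{[0,N),x}\to\eta_x$ along the full sequence. By taking differences, the same is true of $\Av_{NJ,x}$. So \eqref{e-claim} holds along the full sequence, and the local dimension exists almost everywhere. In cases (i) and (ii) of that lemma it is constant. This proves Theorem~\ref{thm-main}(ii).
\end{proof}

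\begin{proof}[Proof of Theorem~\ref{thm-generic}]
Let $\mu=\pi_*m$. Put $\bar h_0=0$ and
$$
\bar h_i=\lim_{n\to\infty}\frac1nH_m\Big(\sum_{t=0}^{n-1}M^t(\Pi_1+\dots+\Pi_i)a_{x_t}\Big),\qquad 1\le i\le s .
$$
These numbers are non-decreasing in $i$. With $\gamma_{s+1}=0$, define
$$
\delta_*=\sum_{i=1}^s\frac{\bar h_i-\bar h_{i-1}}{\chi_i}=\frac1\chi\sum_{i=1}^s(\gamma_i-\gamma_{i+1})\bar h_i .
$$
The sums of $M^t(\Pi_1+\dots+\Pi_i)a_{x_t}$ over $\chi t\in[\gamma_{i+1}N,\gamma_iN)$, for $1\le i\le s$, determine $\pi x$ up to $O(2^{-N})$. So the entropy dimension of $\mu$ is at most $\delta_*$. By \cite{Feng}, $\mu$ is exact dimensional. Hence $\dim_{\rm H}\mu\le\delta_*$, and the upper local dimension of $P_*\mu$ is at most $\min\{1,\dim_{\rm H}\mu\}$ almost everywhere. It remains to show that
\begin{equation}\label{e-goal}
\liminf_{N\to\infty}\bI_N(x)/N\ge\min\{1,\delta_*\}\quad\text{for $m$-a.e.~$x$}.
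\end{equation}

Take $F_0=\{\gamma_i/\gamma_j:j<i\}$ and the corresponding tiling for a small $\epsilon$. For a typical $x$, choose a sequence which realizes the lower limit and along which each $\Av_{NJ_a,x}$ converges, say to $\eta^a$. These limits have marginals $m$, but we do not know that they are ergodic or equal to $\eta_x$. We estimate $r_a$ and $r_{a,g}$ using only the marginals.

For $\gamma\in\Gamma$, let $\Xi_j^\gamma$ be the sum of $M^t\Pi_ja_{x^\gamma_t}$ over the letters of $W^\gamma_k$. By Lemma~\ref{lem-depth}(ii), for a.e.~$\theta$ the value of $Z^g_k$ carries the same information as $(\Xi_j^{g\gamma_j})_{1\le j\le s}$.

For $\gamma\in F_a$, let $i(\gamma)\ge0$ be the largest $i$ such that $\gamma/\gamma_j\in G_a$ for all $j\le i$. Then $Z_k^{G_a}$ determines $\Xi^\gamma_j$ for $j\le i(\gamma)$, and so
$$
r_a\le\sum_{\gamma\in F_a}\frac\gamma\chi\big(h_m-\bar h_{i(\gamma)}\big).
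$$
Let $v\in\gamma J_a\cap[\gamma_{i+1},\gamma_i)$ and $j\le i$. If $v/\gamma_j\in gJ_{a'}$ with $g\in G_{a'}$, then $v\in g\gamma_jJ_{a'}$ and $g\gamma_j\in F_{a'}$. By disjointness, $a'=a$ and $g=\gamma/\gamma_j$. By \eqref{e-cover}, it follows that $i(\gamma)\ge i$ outside a set of $v$ of total length $O(\epsilon)$. Hence
\begin{equation}\label{e-ra}
\sum_a|J_a|r_a\le h_m/\chi-\delta_*+O(\epsilon).
\end{equation}

Next let $\eta$ be an ergodic component of $\eta^a$, and suppose that $gF_0\subset G_{a,g}$. Then $Z_k^{G_{a,g}}$ determines $\Xi_j^{g\gamma_i}$ for all $j<i$. Therefore
$$
h_\eta(g\mid G_{a,g})\le\sum_{i=1}^s\frac{g\gamma_i}\chi(\bar h_i-\bar h_{i-1})=g\delta_* .
$$
For every other $g\in G_a$ we have $h_\eta(g\mid G_{a,g})\le Cg$.

Conditioning on the ergodic component lowers the entropy in the definition of $r_{a,g}$ by at most the amount by which it lowers $H_{\eta^a}(W_k^{F_a}\mid\theta)$. That amount is $o(k)$, because relative entropy respects the ergodic decomposition. By Proposition~\ref{pro-key} and dominated convergence, $r_{a,g}$ is at most the mean of $(h_\eta(g\mid G_{a,g})-g)^+$ over the components. With \eqref{e-cover} this gives
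\begin{equation}\label{e-rag}
\sum_a|J_a|\sum_{g\in G_a}r_{a,g}\le(\delta_*-1)^++O(\epsilon).
\end{equation}
Inserting \eqref{e-ra} and \eqref{e-rag} in \eqref{e-lower} and letting $\epsilon\to0$ proves \eqref{e-goal}.
\end{proof}

\section{Local dimensions and multiple ergodic averages}\label{S-6}

\begin{proof}[Proof of Theorem~\ref{thm-equiv}]
The implication (a)$\Rightarrow$(b) follows from Lemma~\ref{lem-pointwise}(iii) and \eqref{e-claim}.

Assume (b). Let $(X,\varrho,T)$ be invertible and ergodic. By Birkhoff's theorem we may take $n\ge2$. By linearity and uniform approximation, it suffices to treat indicator functions of sets $A_1,\dots,A_n$. We shall encode their multiple averages in the local dimension of a projection.

Put $e_j=n!/j$ and $q=(n+1)2^n+1$. On $\R^{n+1}$ let
$$
M={\rm diag}(q^{-1},q^{-e_1},\dots,q^{-e_n}),\qquad P(w_0,\dots,w_n)=(n+1)w_0+w_1+\dots+w_n .
$$
Take $\Lambda=\{0,\dots,2^n-1\}\times\{0,1\}^n$, each letter being its own translation vector. This IFS is commensurable.

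Let $y$ have distribution $\varrho$. Let $\varepsilon_{j,t}$ be independent bits, independent of $y$, each equal to $1$ with probability $p$. Put $c_t=\sum_j2^{j-1}1_{A_j}(T^ty)$, and let $m$ be the distribution of the sequence
$$
x_t=\big(c_t,\ 1_{A_1}(T^ty)\varepsilon_{1,t},\ \dots,\ 1_{A_n}(T^ty)\varepsilon_{n,t}\big),\qquad t\in\Z .
$$
It is ergodic, being a factor of the product of an ergodic system and a Bernoulli shift. We have
$$
P\pi x=\sum_{l\ge0}q^{-l}\big((n+1)c_l+b_l\big),\qquad b_l=\sum_{j\in K_l}\varepsilon_{j,\,l/e_j},
$$
where $K_l=\{j:\ e_j\text{ divides }l\text{ and }T^{l/e_j}y\in A_j\}$.

Each digit in this expansion lies in $\{0,\dots,q-2\}$ and determines both $c_l$ and $b_l$. Two such expansions which first differ at position $l$ give points at distance comparable to $q^{-l}$. So (b) says that $1/N$ times the information of $(c_l,b_l)_{l<N}$ converges almost surely.

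The word $(c_l)_{l<N}$ determines the sets $K_l$, $l<N$. Given it, the $b_l$ are independent binomial variables with parameters $|K_l|$ and $p$. Let $\varphi(k)$ be the entropy of the binomial distribution with parameters $k$ and $p$. Let $h_c$ be the entropy of the process $(c_t)$. By the Shannon--McMillan--Breiman theorem and the strong law of large numbers, the information of $(c_l,b_l)_{l<N}$ is almost surely
\begin{equation}\label{e-info}
Nh_c+\sum_{l<N}\varphi(|K_l|)+o(N).
\end{equation}
Hence $\frac1N\sum_{l<N}\varphi(|K_l|)$ converges for $\varrho$-a.e.~$y$.

For $S\subset\{1,\dots,n\}$, repeat the construction with $A_j$ replaced by the empty set for $j\notin S$. This shows that $\frac1N\sum_{l<N}\varphi(|K_l\cap S|)$ converges almost everywhere. The alternating sum
$$
\sum_S(-1)^{n-|S|}\varphi(|K_l\cap S|)
$$
vanishes unless $K_l=\{1,\dots,n\}$, and in that case it equals the $n$-th finite difference $\Delta^n\varphi(0)$. Now $K_l=\{1,\dots,n\}$ exactly when $l=n!\,t$ and $T^{jt}y\in A_j$ for all $j$. So (a) follows if $\Delta^n\varphi(0)\ne0$ for some $p$.

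As $p\to0$ we have, for $0\le k\le n$,
$$
\varphi(k)=kp\log(e/p)-p\,k\log k+o(p).
$$
The first term is linear in $k$, so $\Delta^n$ annihilates it. The $n$-th derivative of $k\log k$ has no zero on $(0,\infty)$, so by the mean value theorem its $n$-th difference at $0$ is non-zero. Thus $\Delta^n\varphi(0)\ne0$ for small $p$.
\end{proof}

\begin{ex}\label{ex-rot}
In the above construction take $n=2$ and $p=1/2$, so that $q=13$, $e_1=2$, $e_2=1$, $\varphi(1)=1$ and $\varphi(2)=3/2$. Let $T$ be an irrational rotation of $\R/\Z$, and let $A_1=[0,1/4)$ and $A_2=[0,1/2)$. Then $h_c=0$. By equidistribution, the events $1\in K_l$ and $2\in K_l$ have densities $1/8$ and $1/2$. Their intersection has density
$$
\frac12\int1_{A_1}(w)1_{A_2}(2w-y)\,dw=\frac14\Big(\frac12-\|y\|\Big),
$$
where $\|y\|$ is the distance from $y$ to $\Z$. By \eqref{e-info}, the local dimension of $(P\pi)_*m$ at $P\pi x$ is almost surely
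$$
\frac{9+2\|y\|}{16\log13}.
$$
So an ergodic measure on a strongly separated Sierpi\'nski sponge in $\R^3$ can have a projection whose local dimension is uniformly distributed on an interval, although the measure itself is exact dimensional.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Austin} T.~Austin. On the norm convergence of non-conventional ergodic averages. {\em Ergodic Theory Dynam. Systems}, 30:321--338, 2010.

\bibitem{BHR} B.~B\'ar\'any, M.~Hochman, and A.~Rapaport. Hausdorff dimension of planar self-affine sets and measures. {\em Invent. Math.}, 216:601--659, 2019.

\bibitem{BKK} B.~B\'ar\'any, A.~K\"aenm\"aki, and I.~Kolossv\'ary. Projections of self-affine sets onto lines. Preprint, arXiv:2607.14740, 2026.

\bibitem{Bourgain} J.~Bourgain. Double recurrence and almost sure convergence. {\em J. Reine Angew. Math.}, 404:140--161, 1990.

\bibitem{DL} J.-M. Derrien and E.~Lesigne. Un th\'eor\`eme ergodique polynomial ponctuel pour les endomorphismes exacts et les K-syst\`emes. {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 32:765--778, 1996.

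\bibitem{Feng} D.-J. Feng. Dimension of invariant measures for affine iterated function systems. {\em Duke Math. J.}, 172:701--774, 2023.

\bibitem{FengHu} D.-J. Feng and H.~Hu. Dimension theory of iterated function systems. {\em Comm. Pure Appl. Math.}, 62:1435--1500, 2009.

\bibitem{FengXie} D.-J. Feng and Y.-H. Xie. Dimensions of orthogonal projections of typical self-affine sets and measures. Preprint, arXiv:2502.04000, 2025.

\bibitem{FFS} A.~Ferguson, J.~M. Fraser, and T.~Sahlsten. Scaling scenery of $(\times m,\times n)$ invariant measures. {\em Adv. Math.}, 268:564--602, 2015.

\bibitem{FJS} A.~Ferguson, T.~Jordan, and P.~Shmerkin. The Hausdorff dimension of the projections of self-affine carpets. {\em Fund. Math.}, 209:193--213, 2010.

\bibitem{Hochman} M.~Hochman. On self-similar sets with overlaps and inverse theorems for entropy. {\em Ann. of Math. (2)}, 180:773--822, 2014.

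\bibitem{HS} M.~Hochman and P.~Shmerkin. Local entropy averages and projections of fractal measures. {\em Ann. of Math. (2)}, 175:1001--1059, 2012.

\bibitem{HSY} W.~Huang, S.~Shao, and X.~Ye. Pointwise convergence of multiple ergodic averages and strictly ergodic models. {\em J. Anal. Math.}, 139:265--305, 2019.

\bibitem{JR} T.~Jordan and A.~Rapaport. Dimension of ergodic measures projected onto self-similar sets with overlaps. {\em Proc. Lond. Math. Soc. (3)}, 122:191--206, 2021.

\bibitem{KP} R.~Kenyon and Y.~Peres. Measures of full dimension on affine-invariant sets. {\em Ergodic Theory Dynam. Systems}, 16:307--323, 1996.

\bibitem{KPS} R.~Kenyon, Y.~Peres, and B.~Solomyak. Hausdorff dimension for fractals invariant under multiplicative integers. {\em Ergodic Theory Dynam. Systems}, 32:1567--1584, 2012.

\bibitem{KM} D.~Y. Kleinbock and G.~A. Margulis. Flows on homogeneous spaces and Diophantine approximation on manifolds. {\em Ann. of Math. (2)}, 148:339--360, 1998.

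\bibitem{Kuca} B.~Kuca. Joint ergodicity -- 40 years on. Preprint, arXiv:2603.18974, 2026.

\bibitem{MorrisSert} I.~Morris and \c{C}.~Sert. Projections of self-affine fractals. Preprint, arXiv:2502.04001, 2025.

\bibitem{OpenAI} OpenAI. Pointwise multiple ergodic averages for mixing transformations. Preprint, github.com/openai/math, 2026.

\bibitem{Pyorala} A.~Py\"or\"al\"a. The dimension of projections of planar diagonal self-affine measures. arXiv:2410.03401, 2024.

\bibitem{Rapaport} A.~Rapaport. Proof of the exact overlaps conjecture for systems with algebraic contractions. {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 55:1357--1377, 2022.

\bibitem{Wu} M.~Wu. Projection theorems with countably many exceptions and applications to the exact overlaps conjecture. Preprint, 2025.

\end{thebibliography}
\end{document}
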